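\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\pa{\partial}
\def\cV{{\cal V}}
\def\cU{{\cal U}}
\def\cR{{\cal R}}
\def\av#1{\langle #1\rangle}

\begin{document}

\begin{center}
{\Large\bf Nucleon Form Factors at Finite Momentum Transfer\\[2mm] in a Nuclear Medium}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 8mm
\centerline{\bf ABSTRACT}
\vskip 3mm

Using the hard wall model on the thermal charged AdS geometry, we derive the transverse vector and axial form factors of nucleons in a nuclear medium as functions of the momentum transfer $k$. For every conformal dimension $\Delta>2$, we show analytically that an arbitrarily small density changes the asymptotic falloff from $k^{-(2\Delta-3)}$ to $k^{-3(2\Delta-3)/4}$. The four isospin channels factorize in this limit, and their coefficients are strictly ordered in a dilute asymmetric medium. The ratio of the form factors for a final proton and a final neutron tends to a constant that is independent of the density, the quark mass, the chiral condensate, the Yukawa coupling and the IR cutoff. We bound this constant from both sides and show that it differs from one whenever the proton and neutron densities differ.

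\section{Introduction}

The AdS/CFT correspondence \cite{Maldacena} turns questions about strongly interacting hadrons into boundary value problems in five dimensions. In the hard wall model \cite{Erlich}, nucleons are normalizable modes of bulk Dirac fields \cite{HIY}, and a form factor is the overlap of two such modes with an external field. A hard probe sees only the region near the boundary. In the vacuum this gives a counting rule \cite{PS,AC}: a nucleon of conformal dimension $\Delta$ has a Dirac form factor that falls as $k^{-(2\Delta-3)}$, where $k^2$ is the virtuality of the probe.

A confining medium of finite density is modelled by the thermal charged AdS (tcAdS) geometry \cite{LPS,LMNP}. Nucleon spectra \cite{LP} and meson correlation functions \cite{Park} have been studied on this background. The work closest to ours is that of Park and Lee \cite{PL}. They evaluated meson-nucleon couplings numerically for several values of $\Delta$, and found that each coupling splits into four values in a medium with $75\%$ neutrons. They did not study the dependence on the momentum transfer. That dependence has been computed holographically in a medium with a constant isospin potential and no baryon density \cite{AM}, and in a soft wall model with a modified dilaton \cite{Vega}. In neither case does the density deform the metric. For a recent non-holographic treatment, see \cite{RTC}.

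In this work, we extend the $\rho$ and $a_1$ channels of \cite{PL} to finite momentum transfer and determine their large momentum behavior exactly, without expanding in the density or the asymmetry. We find that a fast nucleon is squeezed toward the boundary, where it becomes the ground state of a sextic oscillator. This multiplies the exponent of the counting rule by $3/4$ and produces an isospin splitting that does not depend on the IR parameters of the model. The main results are \eqref{main}, \eqref{ratio}, \eqref{elastic} and \eqref{Rbound}. A similar scaling near the boundary is known for quasinormal frequencies at large momentum \cite{FL,Morgan,MS}. To our knowledge, its consequences for form factors in a nuclear medium have not been worked out before.

\section{Holographic setup for a nuclear medium}

We use the model and conventions of \cite{PL}, with unit AdS radius and $L=z_{IR}$. Let $Q>0$ be the nucleon density and $D=\alpha Q$, with $|\alpha|\le1$, the proton density minus the neutron density. For $0<z\le L$ the metric is
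\be
ds^2=\frac1{z^2}\Big(-f\,dt^2+\frac{dz^2}{f}+d\vec x^{\,2}\Big),\qquad f=1+bz^6,\qquad b=\frac{9Q^2+D^2}{3N_c}.
\ee
The background gauge fields are $V_t^0=Q(2L^2-3z^2)/\sqrt2$ and $V_t^3=\alpha V_t^0/3$. The proton and neutron, $i=P,N$, feel the potentials
\be
V_i=\frac{V^0_t\pm V^3_t}{2}=V_i(0)-\lambda_i z^2,\qquad \lambda_{P,N}=\frac{3Q\pm D}{2\sqrt2}>0 .
\ee
Chiral symmetry is broken by the scalar
\be
\phi=m_q\,z\;{}_2F_1\big(\tfrac16,\tfrac12;\tfrac23;-bz^6\big)+\sigma z^3\,{}_2F_1\big(\tfrac12,\tfrac56;\tfrac43;-bz^6\big),
\ee
with $m_q\ge0$ and $\sigma>0$. Its derivative is $m_q\,{}_2F_1(\frac76,\frac12;\frac23;-bz^6)+3\sigma z^2\,{}_2F_1(\frac32,\frac56;\frac43;-bz^6)$. Euler's integral writes each of these four hypergeometric functions as an average of $(1+tbz^6)^{-n}$ over $0<t<1$, where $n$ is its first parameter. Hence
\be\label{phi}
\pa_z\phi>0,\qquad \sqrt f\,\phi>\sigma z^3 .
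\ee

An external flavor field with momentum $\vec q$ and polarization $\vec\epsilon\perp\vec q$ has a bulk profile $\cV(z)$. It obeys the transverse meson equation \cite{Park,PL}
\be\label{probe}
z\,\pa_z\Big(\frac fz\,\pa_z\cV\Big)=\cU\,\cV,\qquad \cU=q^2-\frac{\Omega(z)^2}{f}+\Big[\frac{4g^2\phi^2}{z^2}\Big],
\ee
with $\cV(0)=1$ and $\pa_z\cV(L)=0$. The term in brackets is bounded and is present only for the axial field. In a transition $i\to j$, the local energy transfer is $\Omega=(\omega_j-V_j)-(\omega_i-V_i)$. We define the virtuality by
\be
k^2=q^2-\Omega(0)^2 ,
\ee
which is insensitive to constant shifts of the gauge potentials. As in \cite{PL}, we hold the metric fixed. At linear order this is exact for the charged fields, the axial fields and the neutral vector combination that has no background value, since none of them mixes with the graviton.

For later use, we determine $\cV$ for a hard probe. From now on, $C$ and $\delta$ denote positive constants that are independent of the momenta and may change from line to line. Suppose that $k\to\infty$ with
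\be\label{hard}
\cU\ge\delta k^2\ \ \text{on }(0,L],\qquad \cU(t/k)/k^2\to1\ \ \text{uniformly for bounded }t .
\ee
We claim that
\be\label{Vlim}
0<\cV(z)\le Ce^{-\delta kz},\qquad \cV(t/k)\to tK_1(t).
\ee
Integrating \eqref{probe} from the wall gives $-f\pa_z\cV/z=\int_z^L dz'\,\cU\cV/z'$, so $\cV$ is positive and decreasing. Keep only the part $[z+1/k,z+2/k]$ of this integral and integrate once more over $[z,z+1/k]$. The result is
\[
\cV(z)\ge\Big(1+\frac{\delta}{4f(L)}\Big)\cV(z+2/k),
\]
which gives the exponential bound. Since $0<\cV\le1$, there is a point $t\in[1,2]$ where $|\pa_t\cV|\le1$. Integrating \eqref{probe} from that point gives $|\pa_t\cV|\le Ct(1+|\ln t|)$ for bounded $t$. Every subsequence therefore has a further subsequence that converges locally uniformly on $[0,\infty)$. The limit is a bounded solution of $t\pa_t(t^{-1}\pa_t\cV)=\cV$ with $\cV(0)=1$, and the only such solution is $tK_1(t)$.

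\section{Moving nucleons in the nuclear medium}

Nucleons are described by two bulk fermions $\Psi^{1,2}$ of masses $\pm m$, coupled by a Yukawa term of strength $g_Y>0$ \cite{HIY}. We define
\be
m=\Delta-2>0,\quad \nu=m+\tfrac12,\quad c=\sqrt f,\quad W=\frac{mc}{z},\quad M=\frac{g_Y\phi\,c}{z},\quad x=\int_0^z\frac{dz'}{f}.
\ee
Write the Weyl components as $(f^1_L,f^1_R,f^2_R,-f^2_L)=z^2f^{-1/4}\chi$, with $\chi=(u_1,v_1,u_2,v_2)$. The Dirac equations, Eqs.~(18) and (19) of \cite{LP}, then become $H\chi=\omega\chi$ with
\be\label{H}
H=V_i+i\tau_2\pa_x+W\tau_1+\tau_3\big(c\,\vec\sigma\cdot\vec p\;\eta_3+M\eta_1\big).
\ee
The Pauli matrices $\tau$, $\eta$ and $\vec\sigma$ act on $(u,v)$, on the label $1,2$ and on the spin, respectively. We set $e=\omega-V_i(0)$ and $E=e+\lambda z^2$, dropping the index $i$ when it is not needed. For positive helicity,
\be\label{dirac}
\begin{aligned}
(\pa_x-W)u_1&=-(E+cp)v_1-Mv_2, &\quad (\pa_x+W)v_1&=(E-cp)u_1-Mu_2,\\
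(\pa_x-W)u_2&=-(E-cp)v_2-Mv_1, &\quad (\pa_x+W)v_2&=(E+cp)u_2-Mu_1 .
\end{aligned}
\ee
The negative helicity solution is $\eta_1\chi$. We impose $u_{1,2}=O(x^m)$ and $v_{1,2}=O(x^{m+1})$ at the boundary, and $v_{1,2}=0$ at the wall. Then $H$ is self-adjoint with a discrete spectrum. We take $\chi$ real with $\int dx\,|\chi|^2=1$.

In \cite{LP,PL}, the system is reduced to two components by giving $\Psi^1$ and $\Psi^2$ opposite eigenvalues of $\vec\sigma\cdot\vec p$. The Yukawa term is diagonal in the spin, so this reduction is valid only at $p=0$, and we must keep all four components. As a check, note that in the vacuum $\tau_3\eta_3$ anticommutes with $H|_{p=0}$. This gives
\be\label{boost}
\omega^2=m_N^2+p^2,\qquad \chi(p)=\Big(\cos\frac\vartheta2+\tau_3\eta_3\sin\frac\vartheta2\Big)\chi(0),\qquad \tan\vartheta=\frac p{m_N},
\ee
as Lorentz invariance requires. The two-component reduction instead gives a nearly linear dispersion relation at small $p$ in the vacuum \cite{LP}.

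Two identities locate the nucleon in the spectrum. Taking the scalar product of $(H-\omega)\chi=0$ with $\tau_3\eta_1\chi$ gives $\int dx\,M|\chi|^2=\int dx\,E\,\chi^T\tau_3\eta_1\chi$, and hence
\be\label{id1}
|e|\ge\int dx\,(M-\lambda z^2)|\chi|^2 .
\ee
Integrating $\pa_x(u_1v_1-u_2v_2)$ with the help of \eqref{dirac} gives
\be\label{id2}
\int dx\,(E+cp)|\chi_-|^2=\int dx\,(E-cp)|\chi_+|^2,\qquad \chi_+=(u_1,v_2),\quad \chi_-=(v_1,u_2).
\ee
Let us vary $\lambda$ with $f$ and $\phi$ fixed. At $\lambda=0$, these identities imply $e\neq0$ and $|e|\ge p$. The nucleon is the lowest positive level there, and we follow it by its position in the ordered spectrum as $\lambda$ grows. Each level moves down by at most $\lambda L^2$. For $p>\lambda L^2$, the nucleon energy $e_i(p)$ is therefore the smallest positive eigenvalue. By \eqref{phi} and \eqref{id1}, no level crosses zero while $\lambda\le g_Y\sigma$. The rest energies $e_i\equiv e_i(0)$ thus satisfy
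\be\label{pos}
e_P>0,\qquad e_N>0
\ee
whenever $3Q+|D|\le2\sqrt2\,g_Y\sigma$. For $|\alpha|=1/2$, $\sigma=(304\,{\rm MeV})^3$ \cite{LP} and the Yukawa couplings of \cite{PL}, this covers $Q\le0.106\,{\rm GeV}^3$ at $\Delta=9/2$. At $\Delta=5/2$ it covers the whole confining range, $Q<0.168\,{\rm GeV}^3$ \cite{LP}. We assume \eqref{pos} in statements about a nucleon at rest. It is not needed otherwise.

Let us first study the nucleon at rest. A parity even state is $\chi=(u,v,u,v)/\sqrt2$. In the Pr\"ufer variables $u=r\cos\theta$ and $v=r\sin\theta$, it obeys
\be\label{prufer}
\pa_x\theta=E-M\cos2\theta-W\sin2\theta,\qquad \pa_x\ln r=W\cos2\theta-M\sin2\theta ,
\ee
with $\theta=0$ at the boundary. For parity odd states, $M$ changes sign. Write $W=S\cos\beta$ and $M=S\sin\beta$ with $S>0$. By \eqref{phi}, $\beta=\arctan(g_Y\phi/m)$ increases from zero and stays below $\pi/2$. The angle $\Theta=2\theta+\beta$ satisfies
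\be\label{Theta}
\pa_x\Theta=2E+\pa_x\beta-2S\sin\Theta .
\ee

The value $\theta_L$ of $\theta$ at the wall increases with $e$, and eigenvalues occur when it is a multiple of $\pi$. At $e=\lambda=0$, \eqref{prufer} traps $\theta$ in $(-\pi/2,0)$ for even parity and in $(0,\pi/2)$ for odd parity. The first positive levels therefore have $\theta_L=0$ and $\theta_L=\pi$, respectively. For odd parity, $2\theta-\beta$ obeys \eqref{Theta} with $\pa_x\beta$ reversed, so it lies below $\Theta$ at equal $e$ and $\lambda$. At the energy of the even level, the odd solution thus has $\theta_L<\pi/2$, and the odd level is higher. Under \eqref{pos}, our nucleon is consequently the even state with $\theta_L=0$, which is the state used in \cite{PL}.

We can now compare the proton with the neutron. Denote $\pa_\lambda$ by a dot. Differentiating \eqref{prufer} gives
\be
r^2\dot\theta=\int_0^xdx'\,r^2\,(z^2+\dot e),\qquad \pa_x\Big(\frac{\dot r}{r}\Big)=-2S\,\dot\theta\,\sin\Theta .
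\ee
Since $\dot\theta$ vanishes at the wall, $\dot e=-\int dx\,r^2z^2$, and $\dot\theta<0$ in the interior. In particular $e$ is monotonic in $\lambda$, so \eqref{pos} gives $E>0$ for all $\lambda$ between $\lambda_P$ and $\lambda_N$. By \eqref{Theta}, $\Theta$ can then cross a multiple of $\pi$ only upward. It cannot start out negative, because $\pa_x\Theta>0$ for $-\pi<\Theta\le0$, and it ends below $\pi/2$. Thus $0<\Theta<\pi$, and $\dot r/r$ is strictly increasing in $x$.

The normalization makes the average of $\dot r/r$ with weight $r^2$ vanish. Hence $\dot r/r$ is negative at the boundary, and the average of any strictly increasing function of $x$ grows with $\lambda$. Defining $A_i>0$ by $u_i\simeq A_ix^m$ near the boundary, we obtain
\be\label{Aorder}
{\rm sign}\,(A_P-A_N)=-\,{\rm sign}\,\alpha .
\ee

Now, let us turn to a fast nucleon. The term $cp$ in \eqref{H} pushes it toward the boundary. The relevant length and coupling are
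\be\label{ell}
\ell=(bp^2)^{-1/8},\qquad a_i=\frac{2\lambda_i}{\sqrt b},\qquad a_{P,N}=\sqrt{\frac{3N_c}{2}}\;\frac{3\pm\alpha}{\sqrt{9+\alpha^2}} .
\ee
Note that the density cancels in $a_i$. Let $U_a>0$ be the normalized ground state on $s>0$ of
\be\label{sextic}
h_m=-\pa_s^2+\frac{m(m-1)}{s^2}+s^6-as^2,\qquad U_a=Z(a)\,s^m\big(1+O(s^2)\big),
\ee
and let $\varepsilon(a)$ be its energy. We will show that, as $p\to\infty$ at any fixed $Q>0$,
\be\label{fast}
e(p)=p+\frac{\varepsilon(a)+o(1)}{2p\ell^2},\qquad \ell^{1/2}\chi\big|_{x=\ell s}\to\big(U_a(s),0,0,0\big).
\ee
The second limit holds in $L^2$. After division by $s^m$, it also holds uniformly for bounded $s$. This stronger statement is needed because a hard probe sees only $s\ll1$. The derivation has three steps.

The first step is an upper bound on the energy. Take $u_1=\ell^{-1/2}U_a(x/\ell)$, cut off smoothly near the wall, and set
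\[
v_1=\frac{(W-\pa_x)u_1}{2p},\qquad u_2=\frac{Mu_1}{2p},\qquad v_2=0,\qquad e=p+\frac{\varepsilon(a)}{2p\ell^2}.
\]
We have $z=x+O(x^7)$ and $W=m/x+O(x^5)$, while $M$ and $\pa_xM$ are bounded. With these estimates, each equation in \eqref{dirac} holds up to an error of $L^2$ norm $O(1/p)$. Since $H$ is self-adjoint, it has an eigenvalue within $O(1/p)$ of the trial value. The nucleon is the smallest positive level, so $\varepsilon_p\equiv2p\ell^2(e(p)-p)\le\varepsilon(a)+o(1)$.

The second step is localization. Multiplying \eqref{id2} by $2p\ell^2$ and using $E+cp\ge p$, we find
\be
2p^2\ell^2\int dx\,|\chi_-|^2+\int dx\,w_p|\chi_+|^2\le\varepsilon_p\int dx\,|\chi_+|^2,\qquad w_p=\frac{2}{1+c}\,\frac{z^6}{\ell^6}-a\frac{z^2}{\ell^2}.
\ee
Since $c$ is bounded and $z\ge x$, we have $w_p\ge\delta s^6-C$. It follows that $\varepsilon_p$ is bounded, that $\int dx\,|\chi_-|^2\to0$, and that $\int dx\,s^6|\chi_+|^2\le C$. In particular, no part of the norm escapes to large $s$.

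The third step identifies the limit. Set $Y=\ell^{1/2}(u_1,\,2p\ell v_1,\,2p\ell u_2,\,v_2)$ and $\kappa_p=(E+cp)/2p$. Then \eqref{dirac} reads
\be\label{Y}
\begin{aligned}
(\pa_s-\ell W)Y_1&=-\kappa_pY_2-\ell MY_4, & (\pa_s+\ell W)Y_2&=(\varepsilon_p-w_p)Y_1-\ell MY_3,\\
(\pa_s-\ell W)Y_3&=-(\varepsilon_p-w_p)Y_4-\ell MY_2,\quad & (\pa_s+\ell W)Y_4&=\kappa_pY_3-\ell MY_1 .
\end{aligned}
\ee
Uniformly for bounded $s$, we have $\ell W-m/s\to0$, $\ell M\to0$, $\kappa_p\to1$ and $w_p\to s^6-as^2$. Choose a subsequence on which $\varepsilon_p\to\varepsilon_\infty$. The system then has the form $\pa_sY=(m\tau_3/s+B_p)Y$, where the matrix $B_p$ converges uniformly for bounded $s$. For $\hat Y=s^{-m}Y$, the boundary condition gives
\be
\hat Y_{1,3}(s)=n_{1,3}+\int_0^s dt\,(B_p\hat Y)_{1,3},\qquad \hat Y_{2,4}(s)=\int_0^sdt\,\Big(\frac ts\Big)^{2m}(B_p\hat Y)_{2,4},
\ee
with constants $n=(n_1,n_3)$. This is a Volterra equation with a bounded kernel. Its solution depends continuously on $n$ and $B_p$ in the uniform norm on bounded intervals.

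The constants $n$ stay bounded. Otherwise a subsequence of $Y/|n|$ would tend to a nonzero solution with $Y_1=Y_4=0$, and the limit of \eqref{Y} would then force $Y_2=Y_3=0$ as well. Along a further subsequence, $\hat Y$ therefore converges uniformly for bounded $s$. Eliminating $Y_2$ and $Y_3$ from the limit and using the second step, we find
\[
h_mY_1=\varepsilon_\infty Y_1,\qquad h_{m+1}Y_4=\varepsilon_\infty Y_4,\qquad \int_0^\infty ds\,(Y_1^2+Y_4^2)=1 .
\]
Let $\tilde U>0$ be the ground state of $h_{m+1}$, with energy $\tilde\varepsilon$. The Wronskian identity gives $(\tilde\varepsilon-\varepsilon)\int ds\,U_a\tilde U=2m\int ds\,U_a\tilde U/s^2>0$. Since $\varepsilon_\infty\le\varepsilon(a)<\tilde\varepsilon$, we must have $Y_4=0$, $\varepsilon_\infty=\varepsilon(a)$ and $Y_1=\pm U_a$. We fix the sign of $\chi$ by $n_1>0$. The limit is then the same for every subsequence, which proves \eqref{fast}.

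Finally, we need the dependence of $U_a$ on $a$. Put $y=s^2$ and $T=\pa_s\pa_a\ln U_a$, and let $\av{\cdot}$ be the average with weight $U_a^2$. Differentiating the eigenvalue equation and using $\pa_a\varepsilon=-\av y$ gives
\be\label{T}
\pa_s(U_a^2\,T)=(\av y-y)\,U_a^2 .
\ee
Since $U_a^2T$ vanishes at both ends, $T>0$. Thus $\pa_a\ln U_a$ is strictly increasing in $s$ and has zero average. It follows that $Z(a)$ is strictly decreasing in $a$, and so is the average of any strictly decreasing function of $s$.

\section{Nucleon form factors at finite momentum transfer}

Minimal coupling to a transverse external field adds $-c\,\cV\,\vec\sigma\cdot\vec\epsilon\;\Gamma\,e^{i\vec q\cdot\vec x}$, times a flavor matrix, to \eqref{H}. Here $\Gamma^V=\tau_3\eta_3$ for the vector current and $\Gamma^A=\tau_3$ for the axial current. We remove the spin and flavor matrix elements and consider two processes. When a nucleon $i$ at rest is converted into a nucleon $j$ with momentum $p=q$, the form factor is
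\be\label{G}
G_{ji}=\sqrt2\int dx\;c\,\cV\;\chi_j(p)^T\,\Gamma\,\chi_i(0).
\ee
When a nucleon of momentum $p$ scatters elastically with momentum transfer $q\le2p$ and keeps its helicity, the form factor is
\be\label{F}
F_i=\int dx\;c\,\cV\;\chi_i(p)^T\,\Gamma\,\chi_i(p).
\ee
These expressions hold at all momenta away from the meson poles of $\cV$.

In the vacuum, \eqref{boost} reduces them to the usual Dirac and axial form factors, $F_1=\int dx\,\cV(u^2+v^2)$ and $G_A=\int dx\,\cV(u^2-v^2)$:
\[
G^V=\sqrt{1-\frac{m_N}\omega}\,F_1,\qquad G^A=\sqrt{1+\frac{m_N}\omega}\,G_A,\qquad F^V=\frac p\omega F_1,\qquad F^A=G_A .
\]
At large $k$, all four obey the known counting rule \cite{PS,AC},
\be\label{vac}
G,\ F\simeq C_\nu A^2k^{-2\nu},\qquad C_\nu=\int_0^\infty dt\,t^{2\nu}K_1(t)=2^{2\nu-1}\Gamma(\nu)\Gamma(\nu+1),
\ee
where $2\nu=2\Delta-3$ and $A$ is the vacuum value of $A_i$.

The couplings of \cite{PL} are overlaps of the same type, with a meson mode function in place of $\cV$. For example, this replacement turns $G^A_{ji}$ at $p=0$ into $2\sqrt2\,g_a$. For nucleons at rest, the neutral $\rho$ coupling defined there is $g_\rho^{(i)}=\frac12\int dx\,cf_\rho\,r_i^2$. The lowest mode $f_\rho$ is positive, and it is increasing because $f\pa_zf_\rho/z$ decreases to zero at the wall. The argument leading to \eqref{Aorder} therefore gives
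\be\label{grho}
{\rm sign}\,\big(g_\rho^{(P)}-g_\rho^{(N)}\big)={\rm sign}\,\alpha .
\ee
Under \eqref{pos}, this establishes the splitting of the neutral $\rho$ couplings for every $\Delta>2$ and every $\alpha\ne0$.

Now, let us evaluate $G_{ji}$ in the medium at large $p$. By \eqref{fast}, $\Omega(0)=p-e_i+O(p^{-1/2})$, so that
\be\label{kin}
k^2=2e_ip+O(p^{1/2}).
\ee
The condition \eqref{pos} thus ensures that the transfer is spacelike. With $\mu=\lambda_j-\lambda_i$, we have
\[
fp^2-\Omega^2=k^2+bp^2z^6-2\Omega(0)\mu z^2-\mu^2z^4 .
\]
The sum of the last three terms is bounded below by $-Cp^{1/2}$ on $(0,L]$, and it is $O(1)$ for $z=O(1/k)$. Hence \eqref{hard} holds for both currents in all four isospin channels.

Since $k\ell$ grows as $p^{1/4}$, the probe lies much closer to the boundary than the fast nucleon does. By \eqref{Vlim} and the Schwarz inequality, the region $x>\ell$ contributes $O(e^{-\delta k\ell})$ to \eqref{G}, which is smaller than any power of $p$. For $x\le\ell$, \eqref{fast} bounds the integrand by $C\ell^{-\nu}x^{2m}e^{-\delta kx}$. At fixed $t=kx$, it also gives
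\[
\sqrt2\,c\,\cV\,\chi_j(p)^T\Gamma\chi_i(0)=\ell^{-\nu}x^{2m}\big[Z(a_j)A_i\,tK_1(t)+o(1)\big].
\]
Dominated convergence then yields, for both the vector and the axial current,
\be\label{main}
G_{ji}\simeq\frac{K_{ji}}{\ell^{\nu}k^{2\nu}}\simeq K_{ji}\Big(\frac{\sqrt b}{2e_i}\Big)^{\nu/4}\,k^{-\frac34(2\Delta-3)},\qquad K_{ji}=C_\nu\,Z(a_j)\,A_i>0 .
\ee
Here $\simeq$ means that the ratio of the two sides tends to one, and the second form follows from \eqref{ell} and \eqref{kin}. The exponent is three quarters of the vacuum exponent in \eqref{vac}. For $\Delta=9/2$, the falloff changes from $k^{-6}$ to $k^{-9/2}$. For $\Delta=7/2$, it changes from $k^{-4}$ to $k^{-3}$.

The dependence on the initial and final isospin factorizes in \eqref{main}. Comparing the four channels at the same $k\to\infty$, we find
\be\label{ratio}
\frac{G_{PP}\,G_{NN}}{G_{PN}\,G_{NP}}\to1,\qquad \frac{G_{Pi}}{G_{Ni}}\to\cR\equiv\frac{Z(a_P)}{Z(a_N)}\quad(i=P,N).
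\ee
By \eqref{ell} and \eqref{sextic}, $\cR$ depends only on $\alpha$, $\Delta$ and $N_c$. It does not depend on $Q$, $m_q$, $\sigma$, $g_Y$ or $L$. In particular, the limits $k\to\infty$ and $Q\to0$ do not commute.

The coefficients $K_{ji}$ can also be ordered. In a neutron rich medium, $\alpha<0$, we have $A_P>A_N$ and $Z(a_P)>Z(a_N)$. Both $K_{PN}$ and $K_{NP}$ then lie strictly between $K_{NN}$ and $K_{PP}$. As $Q\to0$ at fixed $\alpha$, the ratio $A_P/A_N$ tends to one, so $K_{PN}/K_{NP}=\cR A_N/A_P\to\cR>1$. At all sufficiently small densities, the four coefficients are therefore distinct, with
\be
K_{PP}>K_{PN}>K_{NP}>K_{NN}.
\ee
The order is reversed for $\alpha>0$.

For elastic scattering we have $\Omega=0$ and $k=q$, so \eqref{hard} holds whenever $q\to\infty$. No nucleon is at rest, and the following results hold at every $Q>0$. If $p\to\infty$ with $\xi=q\ell>0$ fixed, then \eqref{Vlim} and the $L^2$ limit in \eqref{fast} give the scaling form
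\be
F_i\to\int_0^\infty ds\;U_{a_i}(s)^2\;\xi s\,K_1(\xi s).
\ee
The function $tK_1(t)$ is strictly decreasing. By the remark after \eqref{T}, the less abundant species has the larger limiting form factor at every $\xi$. If instead $q\ell\to\infty$, the argument used for \eqref{main} applies with two fast nucleons and gives
\be\label{elastic}
F_i\simeq C_\nu\,Z(a_i)^2\,(q\ell)^{-2\nu},\qquad \frac{F_P}{F_N}\to\cR^2 .
\ee
At a fixed scattering angle $q\ell\propto q^{3/4}$, so the exponent is the same as in \eqref{main}. In this process even the normalization is independent of $m_q$, $\sigma$, $g_Y$ and $L$.

It remains to determine the size of the splitting. We will show that
\be\label{Zbound}
d_\nu\le-\pa_a\ln Z\le\frac14\quad\text{for }0\le a\le2\Delta-1,\qquad d_\nu=\frac{\nu}{8\sqrt{3(\nu+1)(\nu+2)}} .
\ee
Since $\pa_a\ln U_a$ has zero average,
\be\label{ZT}
-\pa_a\ln Z=\Big\langle\int_0^sds'\,T(s')\Big\rangle ,
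\ee
so we need bounds on $T$. Define $\gamma(y)$ by $\pa_s\ln U_a=m/s-s\gamma$. Then
\be\label{ric}
2y\,\pa_y\gamma+2\nu\gamma-y\gamma^2=\varepsilon+ay-y^3,\qquad \pa_s(sU_a^2)=2(\nu-y\gamma)U_a^2 .
\ee
At $a=2\nu+2=2\Delta-1$, the oscillator has the known exact ground state $s^me^{-s^4/4}$ \cite{Turbiner}, for which $\gamma=y$. Because $\pa_a\gamma=-T/s<0$, we have $\gamma\ge y$ for all smaller $a$. Integrating the second relation in \eqref{ric} then gives
\be\label{mom}
\av y^2\le\av{y^2}\le\av{y\gamma}=\nu .
\ee

Next, we show that $\gamma$ is nondecreasing. The argument is of the type used to prove log-concavity of radial ground states \cite{AB}. Differentiating the first relation in \eqref{ric} gives
\[
\pa_yJ=\tfrac12\,y^{1/2}U_a^2\,(\gamma^2+a-3y^2),\qquad J=y^{3/2}U_a^2\,\pa_y\gamma ,
\]
and $J$ vanishes at zero and at infinity. Suppose that $J<0$ on a maximal interval. On this interval $\gamma^2+a-3y^2$ decreases, because $\gamma\ge0$ decreases. Hence $\pa_yJ$ cannot change from negative to positive there. This contradicts the vanishing of $J$ at both ends of the interval.

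With $\kappa=\av y/2\nu$, \eqref{T} and \eqref{ric} give
\[
\pa_s\big[U_a^2(T-\kappa s)\big]=yU_a^2\,(2\kappa\gamma-1).
\]
The bracket on the left vanishes at both ends, and the right side can change sign only from negative to positive. Therefore $T\le\kappa s$. Inserting this into \eqref{ZT} and using \eqref{mom}, we get $-\pa_a\ln Z\le\av y^2/4\nu\le1/4$, which is the upper bound.

For the lower bound, \eqref{T} and $\gamma T\ge0$ imply $\pa_s(s^{2m}T)\ge s^{2m}(\av y-y)$. Thus $T\ge\kappa s-s^3/(2\nu+2)$. Integrating \eqref{T} against $y$ also gives $\av{y^2}-\av y^2=2\av{sT}\le\av y^2/\nu$. Combining these two facts with \eqref{ZT}, we find
\be\label{low}
-\pa_a\ln Z\ge\frac{\av y^2}{4\nu}-\frac{\av{y^2}}{8(\nu+1)}\ge\frac{\av y^2}{8\nu}.
\ee
Since $\av y$ increases with $a$, it is enough to bound it at $a=0$. There the virial theorem fixes the kinetic energy to be $\av{y\gamma^2}=3\varepsilon/4$. The trial function $s^me^{-y/2\zeta}$ has energy $\nu/\zeta+\nu(\nu+1)(\nu+2)\zeta^3$. Choosing $\zeta^{-4}=3(\nu+1)(\nu+2)$ gives $3\varepsilon/4\le\nu/\zeta$. The Schwarz inequality $\nu^2=\av{y\gamma}^2\le\av y\av{y\gamma^2}$ then yields $\av y\ge\nu\zeta$. Together with \eqref{low}, this proves \eqref{Zbound}.

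From \eqref{ell}, $0<a_i\le\sqrt{3N_c}$. For $N_c=3$, \eqref{Zbound} therefore applies to every $\Delta>2$ and every $|\alpha|\le1$. Integrating it between $a_P$ and $a_N$, we obtain
\be\label{Rbound}
d_\nu\,\frac{3\sqrt2\,|\alpha|}{\sqrt{9+\alpha^2}}\ \le\ |\ln\cR|\ \le\ \frac14\,\frac{3\sqrt2\,|\alpha|}{\sqrt{9+\alpha^2}},\qquad {\rm sign}\,\ln\cR=-\,{\rm sign}\,\alpha .
\ee
For the case $\Delta=9/2$ and $\alpha=-1/2$ considered in \cite{PL}, this gives $1.03<\cR<1.20$ and $1.06<\cR^2<1.42$, however dilute the medium is.

\section{Discussion}

We derived the momentum dependent transverse form factors of nucleons in the hard wall model on the tcAdS geometry. This required the full four-component Dirac system, which is Lorentz invariant in the vacuum. In the medium, a nucleon of large momentum is confined to a distance $\ell\propto p^{-1/4}$ from the boundary. As a result, the exponent of the counting rule is multiplied by $3/4$, both for a target at rest and for elastic scattering at a fixed angle.

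The metric and the gauge potential act on the fast nucleon at the same order, and the density cancels in their ratio. This is why the isospin splitting found numerically in \cite{PL} has a counterpart at arbitrarily large momentum transfer. There the four channels obey the product rule in \eqref{ratio}, and the dependence on the final isospin is a single number $\cR$, fixed by the composition of the medium, $\Delta$ and $N_c$.

These are tree level statements about the model, with the minimal couplings and the charge assignments of \cite{PL}. The direction of the splitting follows the sign of $\lambda_P-\lambda_N$ in those conventions. The factor $3/4$ relies on $f-1$ starting with a positive $z^6$ term. A negative $z^4$ term, as in a charged black hole, would eventually pull a fast nucleon away from the boundary, so \eqref{main} should not be read as a prediction for asymptotic QCD. We have not treated the longitudinal and pion channels, a bulk Pauli term, or the dependence of the on-shell couplings on the total density. Extending the analysis to the pion channel, where two bulk fields mix, would be a natural next step.

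\end{document}
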